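# A short proof of the Ding–Liu–Yang–Zhu theorem on prescribed Gaussian curvature with conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a nonconstant Hölder function with $\max K=0$ on a closed conical surface of negative Euler characteristic. Yang and Zhu, extending work of Ding and Liu, found a threshold $\lambda^*>0$ with the following property. The function $K+\lambda$ is the curvature of exactly one conformal conical metric for $\lambda\le0$, of at least two for $0<\lambda<\lambda^*$, of at least one for $\lambda=\lambda^*$, and of none for $\lambda>\lambda^*$. We deduce the whole theorem from two short lemmas. The first is an energy inequality at a strict supersolution, which gives both a solution and a mountain-pass barrier. The second is a compactness lemma, proved with two fixed test functions, which gives both the Palais–Smale condition and the solution at $\lambda^*$.

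## 1. Introduction

Let $\Sigma$ be a closed connected Riemann surface. Let $\boldsymbol\beta=\sum_{i=1}^\ell\beta_ip_i$ be a divisor with all $\beta_i>-1$, and put
$$S=\{p_1,\dots,p_\ell\},\qquad \chi(\Sigma,\boldsymbol\beta)=\chi(\Sigma)+\sum_i\beta_i .$$
Following Troyanov [Tro], a conformal metric *represents* $\boldsymbol\beta$ if it is $C^2$ on $\Sigma\setminus S$ and has the form $e^{2w}|z|^{2\beta_i}|dz|^2$ in a coordinate centred at $p_i$, with $w$ continuous at $z=0$.

**Theorem** (Yang–Zhu [YZ]). *Suppose $\chi(\Sigma,\boldsymbol\beta)<0$. Let $g$ be a conformal metric representing $\boldsymbol\beta$ whose curvature $\kappa$ extends to a Hölder function on $\Sigma$. Let $K$ be Hölder continuous with $\max K=0$ and $K\not\equiv0$, and put $K_\lambda=K+\lambda$. Then there is $\lambda^*\in(0,\infty)$ such that the number of conformal metrics representing $\boldsymbol\beta$ with curvature $K_\lambda$ is*

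*(i) exactly one if $\lambda\le0$;*

*(ii) at least two if $0<\lambda<\lambda^*$;*

*(iii) at least one if $\lambda=\lambda^*$;*

*(iv) zero if $\lambda>\lambda^*$.*

*The same holds for the number of weak solutions $u\in W^{1,2}(\Sigma)$ of*
$$-\Delta_gu+\kappa=K_\lambda e^{2u},\tag{$P_\lambda$}$$
*where $\Delta_g=\operatorname{div}_g\nabla_g$.*

### Previous work

Part (i) is due to Kazdan and Warner [KW] on smooth surfaces, and to Troyanov [Tro] on conical surfaces when $\lambda<0$. Ding and Liu [DL] proved the full theorem on smooth surfaces. Borer, Galimberti and Struwe [BGS] corrected a local estimate in that proof, showed that local minimizers are nondegenerate, and studied the second solution as $\lambda\downarrow0$. Yang and Zhu [YZ] carried the arguments of [DL] and [BGS] over to conical surfaces.

For smooth surfaces, with a constant in place of $\kappa$ as the parameter, Chen and Li [CL] treated the endpoint and Ma [Ma] the second solution. The local estimate of [DL, BGS] is used again in [Ma] and [BEW], and the nondegeneracy argument in [CCS]. The proofs in [DL] and [YZ] are the simplest proofs of (i)–(iv) that I know of.

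### What is new

The contribution is the proof, which is also simpler when $S=\varnothing$. We keep Ding and Liu's plan of finding a local minimum and then a mountain pass, but replace its technical steps as follows.

| Task | In [YZ], following [DL, BGS] | Here |
|---|---|---|
| Existence for $\lambda\le0$, and $\lambda^*>0$ | Convexity, coercivity, implicit function theorem | Lemma 1 with one explicit supersolution |
| First solution for $\lambda>0$ | Sub- and supersolutions, a truncated functional, a strong maximum principle proved by Moser iteration | Inequality (4) in Lemma 1 |
| Mountain-pass geometry | Nondegeneracy of the minimizer, by a fourth variation | The same inequality |
| Palais–Smale condition | A local $W^{1,2}$ estimate for $u^+$ on $\{K_\lambda<0\}$ and a normalization argument | Two fixed test functions (Lemma 2) |
| Solution at $\lambda^*$ | A pointwise lower bound, the local estimate, and the estimates of [DL] for stable solutions | Lemma 2 again |
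| Nonexistence for $\lambda>\lambda^*$ | Monotone iteration | The definition of $\lambda^*$ |

Several ingredients are known. The supersolution in Step 1 is a variant of one in [KW]. The use of a solution at a larger parameter as a supersolution, and of the test function $1$ in Lemma 2, are as in [DL, YZ]. Minimizing under an order constraint is the variational Perron method [St, §I.2], and Ma [Ma] uses a one-sided constraint for nonpositive curvature. Truncating a competitor to prove local minimality in $W^{1,2}$ is a known device; see Alama [Al] and compare [BN]. Here we make this device quantitative, so that it gives a barrier around the whole set $\{u\le\psi\}$. It then does not matter whether the minimizer is isolated or nondegenerate.

Only the standard facts in Section 2 are assumed.

## 2. Standard facts

Write $g=\rho g_0$, where $g_0$ is a smooth conformal metric. Since $\beta_i>-1$, we have $\rho\in L^q(g_0)$ for some $q>1$. Unless stated otherwise, integrals, $L^p$ norms $\|\cdot\|_p$ and mean values $\bar u$ refer to the area measure of $g$. The Dirichlet integral is the same for $g$ and $g_0$. Put $H=W^{1,2}(\Sigma,g_0)$. The Gauss–Bonnet formula [Tro] reads
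$$\int\kappa=2\pi\chi(\Sigma,\boldsymbol\beta)=:-a<0 .$$

Facts (A)–(C) follow from the usual statements on $(\Sigma,g_0)$, for which see [Au, GT], by Hölder's inequality and $\rho\in L^q(g_0)$.

**(A) Rellich and Poincaré.** The embedding $H\subset L^p$ is compact for every $p<\infty$, and $\|u-\bar u\|_2\le C\|\nabla u\|_2$. We give $H$ the equivalent norm $\|u\|^2=\|\nabla u\|_2^2+\|u\|_2^2$. For each bounded function $f$,
$$\Big|\int fu-\bar u\int f\Big|\le C_f\|\nabla u\|_2 .\tag{1}$$
The map $u\mapsto u^+=\max(u,0)$ is continuous on $H$.

**(B) Trudinger's inequality.** For every $p<\infty$, the integral $\int e^{p|u|}$ is bounded on bounded subsets of $H$. Since $|e^{2s}-e^{2t}|\le2|s-t|(e^{2s}+e^{2t})$, weak convergence $v_n\rightharpoonup v$ in $H$ therefore implies $e^{2v_n}\to e^{2v}$ in $L^2$.

**(C) Poisson's equation.** Suppose that $f\in L^p$ for all $p<\infty$ and $\int f=0$. Then $-\Delta_gv=f$ has a weak solution $v\in H$, unique up to a constant. It is Hölder continuous on $\Sigma$, because $-\Delta_{g_0}v=\rho f\in L^s(g_0)$ for $1<s<q$. If $f$ is Hölder continuous, then $v\in C^2(\Sigma\setminus S)$.

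**(D) The mountain pass theorem** ([AR]; in this form, [W, Ch. 2]). Let $E\in C^1(H)$. Suppose that every sequence along which $E$ is bounded and $E'\to0$ has a convergent subsequence. Let $c=\inf_\gamma\max_\gamma E$, where $\gamma$ runs over the paths joining two given points $v,w\in H$. If $c>\max\{E(v),E(w)\}$, then $c$ is a critical value of $E$.

**Metrics and weak solutions.** If $u\in H$ is a weak solution of $(P_\lambda)$, then $u\in C^0(\Sigma)\cap C^2(\Sigma\setminus S)$ by (B) and (C). Hence $e^{2u}g$ represents $\boldsymbol\beta$ and has curvature $K_\lambda$.

Conversely, any such metric is $e^{2u}g$ with $u\in C^0(\Sigma)\cap C^2(\Sigma\setminus S)$ solving $(P_\lambda)$ off $S$. On a disc about $p_i$, choose $v\in W^{2,q}$ with $-\Delta_{g_0}v=\rho(K_\lambda e^{2u}-\kappa)$. Then $u-v$ is bounded and harmonic on the punctured disc, so it is harmonic on the disc. Thus $u\in W^{2,q}(\Sigma,g_0)\subset H$, and $u$ is a weak solution. It therefore suffices to count weak solutions, which we call simply *solutions*.

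**The energy.** Put
$$Q(u)=\int\big(|\nabla u|^2+2\kappa u\big),\qquad E_\lambda(u)=Q(u)-\int K_\lambda e^{2u}.$$
By (A) and (B), $E_\lambda$ is of class $C^1$ and sequentially weakly lower semicontinuous on $H$. Its derivative is
$$E_\lambda'(u)h=2\int\big(\nabla u\cdot\nabla h+\kappa h-K_\lambda e^{2u}h\big),$$
so its critical points are the solutions of $(P_\lambda)$.

## 3. Two lemmas

Both lemmas use the following observation. *A sequence in $H$ is bounded if its terms satisfy*
$$Q(u)\le C\qquad\text{and}\qquad\bar u\le C(1+\|\nabla u\|_2).\tag{2}$$
Indeed, the first condition and (1) give
$$\|\nabla u\|_2^2-2a\bar u\le C(1+\|\nabla u\|_2).\tag{3}$$
Together with the second condition, this bounds $\|\nabla u\|_2$. Then $\bar u$ is bounded above by (2) and below by (3).

Call $\psi\in H\cap C^0(\Sigma)$ a *strict supersolution* of $(P_\lambda)$ if there is $\delta>0$ such that
$$E_\lambda'(\psi)h\ge\delta\int h\qquad\text{for all }h\in H\text{ with }h\ge0 .$$

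**Lemma 1 (barrier).** *Let $\lambda\in\mathbb R$, let $\psi$ be a strict supersolution of $(P_\lambda)$, and put $N(u)=\|(u-\psi)^+\|$. Then $E_\lambda$ attains its infimum $m$ over $\{u\in H:u\le\psi\}$, and there is $r>0$ such that*
$$E_\lambda(u)\ge m+\tfrac12N(u)^2\qquad\text{whenever }N(u)\le r.\tag{4}$$
*In particular, every minimizer solves $(P_\lambda)$.*

*Proof.* On the weakly closed set $\{u\le\psi\}$, both $e^{2u}$ and $\bar u$ are uniformly bounded above. So a minimizing sequence satisfies (2) and is bounded. By weak lower semicontinuity, the infimum is finite and attained.

Let $h\in H$ with $h\ge0$, and put $M=1+2\max(|K_\lambda|e^{2\psi})$. Since $0\le e^{2h}-1-2h\le2h^2e^{2h}$,
$$\begin{aligned}
E_\lambda(\psi+h)-E_\lambda(\psi)
&=\|\nabla h\|_2^2+E_\lambda'(\psi)h-\int K_\lambda e^{2\psi}\big(e^{2h}-1-2h\big)\\
&\ge\|h\|^2+\int\big(\delta h-Mh^2e^{2h}\big)\\
&\ge\|h\|^2-\frac{M^2}{4\delta}\int h^3e^{4h}.
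\end{aligned}$$
The last step is the inequality of arithmetic and geometric means. For $\|h\|\le1$, facts (A) and (B) give
$$\int h^3e^{4h}\le\|h\|_6^3\,\|e^{4h}\|_2\le C\|h\|^3 .$$
Hence there is $r>0$ such that
$$E_\lambda(\psi+h)-E_\lambda(\psi)\ge\tfrac12\|h\|^2\qquad\text{if }h\ge0\text{ and }\|h\|\le r.\tag{5}$$

For any $u\in H$, splitting the integrals over $\{u\le\psi\}$ and $\{u>\psi\}$ gives
$$E_\lambda(u)=E_\lambda\big(\min(u,\psi)\big)+\Big[E_\lambda\big(\psi+(u-\psi)^+\big)-E_\lambda(\psi)\Big].$$
The first term is at least $m$, and (5) applies to the bracket when $N(u)\le r$. This proves (4).

Finally, $N$ is continuous. By (4), a minimizer over $\{u\le\psi\}=\{N=0\}$ also minimizes $E_\lambda$ over the open set $\{N<r\}$. It is therefore a critical point. ∎

**Lemma 2 (compactness).** *Suppose that $\lambda_n\to\lambda>0$, $E_{\lambda_n}(v_n)\le C$, and $E'_{\lambda_n}(v_n)\to0$ in $H^*$. Then a subsequence of $(v_n)$ converges in $H$ to a solution of $(P_\lambda)$.*

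*Proof.* Testing $E'_{\lambda_n}(v_n)$ with the constant $1$ gives $\int K_{\lambda_n}e^{2v_n}\to-a$. Hence $Q(v_n)\le C$.

Since $\max K=0$, we can fix a smooth function $\phi$ with
$$\phi\ge0,\qquad\int\phi=1,\qquad K_\lambda\ge\lambda/2\ \text{ on }\operatorname{supp}\phi.\tag{6}$$
For large $n$ we have $K_{\lambda_n}\ge\lambda/4$ on $\operatorname{supp}\phi$. Using $t\le e^{2t}$ and testing with $\phi$, we get
$$\frac\lambda4\int v_n\phi\le\int K_{\lambda_n}e^{2v_n}\phi=\int\big(\nabla v_n\cdot\nabla\phi+\kappa\phi\big)+o(1)\le C(1+\|\nabla v_n\|_2).$$
By (1), it follows that $\bar v_n\le C(1+\|\nabla v_n\|_2)$. So (2) holds and $(v_n)$ is bounded.

Pass to a subsequence with $v_n\rightharpoonup v$ in $H$. Then $v_n\to v$ and $e^{2v_n}\to e^{2v}$ in $L^2$. Testing with $v_n-v$ gives
$$\int\nabla v_n\cdot\nabla(v_n-v)=\int\big(K_{\lambda_n}e^{2v_n}-\kappa\big)(v_n-v)+o(1)\to0 .$$
Thus $v_n\to v$ in $H$, and $E_\lambda'(v)=\lim E_{\lambda_n}'(v_n)=0$. ∎

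## 4. Proof of the theorem

**Step 1: the threshold, and (iv).** Since $\int K<0$ and $\int\kappa<0$, there is $T>0$ with $\int(1+TK)=\int\kappa$. By (C), the equation
$$-\Delta_g\psi_0+\kappa=1+TK$$
has a weak solution $\psi_0\in H\cap C^0(\Sigma)$. Adding a constant, we may assume $e^{2\psi_0}\ge T$. Since $K\le0$,
$$-\Delta_g\psi_0+\kappa-K_\lambda e^{2\psi_0}=1+K\big(T-e^{2\psi_0}\big)-\lambda e^{2\psi_0}\ge1-\lambda e^{2\psi_0}.$$
So $\psi_0$ is a strict supersolution for every $\lambda<\min e^{-2\psi_0}$. By Lemma 1, $(P_\lambda)$ is solvable for all these $\lambda$, and in particular for all $\lambda\le0$.

On the other hand, any solution of $(P_\lambda)$ satisfies $\int K_\lambda e^{2u}=-a<0$, which forces $\lambda<-\min K$. Therefore
$$\lambda^*:=\sup\{\lambda:(P_\lambda)\text{ has a solution}\}$$
lies in $(0,\infty)$, and (iv) holds.

**Step 2: comparison, and (i).** Let $u$ solve $(P_\lambda)$ with $\lambda\le0$, and let $v$ solve $(P_{\lambda'})$ with any $\lambda'\ge\lambda$. We claim that $u\le v$.

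Subtract the equations and test with $h=(u-v)^+$. Since $K_\lambda\le K_{\lambda'}$ and $K_\lambda\le0$,
$$\|\nabla h\|_2^2=\int\big(K_\lambda e^{2u}-K_{\lambda'}e^{2v}\big)h\le\int K_\lambda\big(e^{2u}-e^{2v}\big)h\le0 .$$
So $h$ is constant and the last integral vanishes. If the constant were positive, that integral would be negative, because $K_\lambda\not\equiv0$. Hence $h=0$, as claimed.

Taking $\lambda'=\lambda$ and exchanging $u$ and $v$ gives uniqueness. With Step 1, this proves (i). Let $u_0$ denote the solution of $(P_0)$.

**Step 3: two solutions, (ii).** Let $0<\lambda<\lambda^*$. By the definition of $\lambda^*$, there is a solution $\psi$ of $(P_{\lambda'})$ for some $\lambda'>\lambda$. It is continuous and satisfies
$$E_\lambda'(\psi)h=2(\lambda'-\lambda)\int e^{2\psi}h ,$$
so it is a strict supersolution of $(P_\lambda)$. Take $N$, $m$ and $r$ from Lemma 1, and let $u_\lambda$ be a minimizer. Then $u_\lambda$ solves $(P_\lambda)$, with $E_\lambda(u_\lambda)=m$ and $N(u_\lambda)=0$.

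Take $\phi$ as in (6). Since $e^{2s}-1\ge s^3$ for $s\ge0$, and $Q(t\phi)$ is quadratic in $t$,
$$E_\lambda(t\phi)\le Q(t\phi)-\int K_\lambda-\frac\lambda2\,t^3\int\phi^3\longrightarrow-\infty\qquad\text{as }t\to+\infty .$$
Choose $w\in H$ with $E_\lambda(w)<m$. By (4), $N(w)>r$. So every path from $u_\lambda$ to $w$ meets the set $\{N=r\}$, on which $E_\lambda\ge m+r^2/2$ by (4).

Lemma 2 with $\lambda_n\equiv\lambda$ gives the compactness required in (D). Hence $E_\lambda$ has a critical point of energy at least $m+r^2/2$. This is a solution different from $u_\lambda$, which proves (ii).

**Step 4: the endpoint, (iii).** By Step 2, the function $\psi$ used in Step 3 satisfies $u_0\le\psi$. So $u_0$ is a competitor in the minimization defining $u_\lambda$, and
$$E_\lambda(u_\lambda)\le E_\lambda(u_0)\le E_0(u_0)\qquad\text{for all }0<\lambda<\lambda^*.$$
Take $\lambda_n\uparrow\lambda^*$ and apply Lemma 2 to the solutions $v_n=u_{\lambda_n}$. A subsequence converges to a solution of $(P_{\lambda^*})$. This proves (iii) and completes the proof. ∎
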